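\documentclass[aps,prd,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\def\Tin{T_{\rm ent}}

\begin{document}

\title{Fewer axions from dragged domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Axion strings that inflation has pushed outside the horizon can return at a temperature $\Tin$ far below the QCD crossover. The resulting dark matter abundance has been estimated by converting the energy of the attached domain walls into axions. We show that for $\Tin\simeq 10$--$40$~MeV most of this energy goes into the plasma. Pions are lighter inside a wall, and their number adjusts only through electromagnetic processes. This produces a drag that needs no reflection and no coupling other than the one to gluons. For $f_a=10^9$~GeV it exceeds Hubble friction by up to three orders of magnitude. We solve for the motion of the edge of a dragged wall and find that the axion number is bounded by the perimeter of the wall instead of its area. The bound on the abundance scales as $f_a^3$ instead of $f_a$. For the one-scale network of the earlier estimate and $\Tin=15$--$40$~MeV, the abundance at the previously preferred decay constants is lower by a factor of at least $10$--$80$, and dark matter requires $f_a\gtrsim10^{10}$~GeV instead of $(1.6$--$4.7)\times10^9$~GeV. Smaller decay constants require a later collapse and give heavier mini-halos.
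\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The axion arises from the Peccei-Quinn (PQ) solution of the strong CP problem~\cite{PQ,WW} and may be the dark matter. Its abundance depends on when the PQ symmetry breaks. If this happens before inflation, axions come from the misalignment of the field~\cite{mis}. If it happens after inflation, they also come from strings and domain walls~\cite{Davis,CHS}.

Harigaya and Wang~\cite{HW}, and independently Redi and Tesi~\cite{RT}, studied the intermediate case in which a limited amount of inflation follows PQ breaking; see also~\cite{BPR}. The strings then re-enter the horizon at a temperature $\Tin$ that can be far below the QCD scale. With domain wall number one, each string bounds a wall of tension $\sigma\simeq9m_af_a^2$. Ref.~\cite{HW} takes one wall of radius $1/H$ per Hubble volume, converts its energy into axions at rest, and obtains
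\begin{align}
\label{eq:old}
\left(\frac{\rho_a}{s}\right)_0\simeq0.4~{\rm eV}\;f_9\,\frac{10~{\rm MeV}}{\Tin}\left(\frac{10}{g_*}\right)^{1/2},\qquad f_9\equiv\frac{f_a}{10^9~{\rm GeV}} .
\end{align}
The observed value, $0.4$~eV, is then reached for $f_a$ as small as astrophysics allows. Later work showed that such networks arise from inflationary fluctuations in the minimal model~\cite{Gorghetto}, and studied gravitational waves from walls bounded by inflated strings~\cite{BHW}.

Eq.~(\ref{eq:old}) assumes that the walls lose no energy to the plasma. The usual justification is that a QCD axion wall is far thicker than a thermal wavelength and reflects almost nothing~\cite{HS,Hassan}. However, a thick wall dissipates energy without reflection if it drives the plasma out of equilibrium. This is the mechanism of bulk viscosity~\cite{LL}, and it is familiar for electroweak bubble walls~\cite{MP}. It is also known that the bulk viscosity of a pion gas is controlled by the slow relaxation of pion number~\cite{LM}. To our knowledge, the effect has not been computed for axion walls.

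In this paper, we compute this drag and its effect on the abundance. In Sec.~\ref{sec:drag}, we find a stopping length $\ell$ as short as $3\times10^{-4}f_9^2/H$. This alone does not settle the abundance, because a wall can disappear through the retreat of its edge, without moving along its normal. In Sec.~\ref{sec:axion}, we solve for the retreating edge. It moves at nearly the speed of light, but it keeps only the energy that it collected over the last distance $\ell$. The upper bound that replaces Eq.~(\ref{eq:old}) is Eq.~(\ref{eq:main}). In Sec.~\ref{sec:halo}, we give the consequence for mini-halos.

We use leading-order chiral perturbation theory and the thin-wall equations of motion, and we work to leading order in $\ell H$. As in Ref.~\cite{HW}, the universe is radiation dominated, and the size and curvature radius of the walls are both about $1/H$ at $\Tin$.

\section{Drag on large domain walls}
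\label{sec:drag}

In this section, we derive a lower bound on the force on a wall that moves through the plasma with normal velocity $v$ and Lorentz factor $\gamma$.

At leading order in the two-flavor chiral Lagrangian, $\theta=a/f_a$ only rescales the quark mass term~\cite{GHVV}, by the factor
\begin{align}
u=\sqrt{1-(1-u_0^2)\sin^2(\theta/2)},\qquad u_0=\frac{m_d-m_u}{m_d+m_u}\simeq0.351 .
\end{align}
The axion potential and the neutral and charged pion masses are
\begin{align}
V=m_\pi^2f_\pi^2(1-u),\qquad m_0^2=u\,m_\pi^2,\qquad m_+^2=m_0^2+(35.5~{\rm MeV})^2 ,
\end{align}
with $m_\pi=135$~MeV. At the center of the wall, $m_0\simeq80$~MeV. Using $m_a^2f_a^2=m_\pi^2f_\pi^2(1-u_0^2)/4$ and the first integral $f_a^2(\partial_z\theta)^2/2=V$, we obtain the profile
\begin{align}
\label{eq:G}
|\partial_zu|=m_aG(u),\qquad G(u)=\frac{1-u}{u}\sqrt{\frac{2(1+u)(u^2-u_0^2)}{1-u_0^2}} .
\end{align}
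We use $m_a=5.7~{\rm meV}/f_9$. Thermal corrections to the profile are at most at the percent level for $T\le40$~MeV.

The thickness $1/m_a$ is at least $10^5f_9$ times the electromagnetic mean free path $\sim1/(\alpha^2T)$ for $T\geq10$~MeV. Photons, charged leptons and pions therefore cross the wall as one fluid. Neutrinos stream through it, and in this section $s$ does not include them.

We first relate the force to the entropy production. In the wall frame the flow is steady. With the entropy flux $j=s\gamma v$, the energy and momentum fluxes are $T^{0z}=jT\gamma$ and $T^{zz}=jT\gamma v+p$. Outside the wall $dp=s\,dT$, so that
\begin{align}
T\,dj=\gamma\,(dT^{0z}-v\,dT^{zz}).
\end{align}
A static wall does not change $T^{0z}$, and the drop of $T^{zz}$ across it is the force per area $P$. For $P\ll sT$, we have
\begin{align}
\label{eq:Pj}
P=\frac{T\,\Delta j}{\gamma v}\geq0 .
\end{align}

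Next we bound $\Delta j$. Let $i$ label the microscopic reactions, with definite momenta. Let $W_i$ be the equilibrium rate per volume, $N_i$ the change in the number of pions, and $A_i$ the logarithm of the ratio of the forward and backward rates. Near equilibrium, the Boltzmann equation gives
\begin{align}
\partial_z(n\gamma v)=\sum_iW_iA_iN_i,\qquad \partial_zj=\sum_iW_iA_i^2 ,
\end{align}
where $n$ is the total pion density. By the Cauchy-Schwarz inequality,
\begin{align}
\label{eq:CS}
\partial_zj\geq\frac{[\partial_z(n\gamma v)]^2}{\cal R},\qquad{\cal R}\equiv\sum_iW_iN_i^2 .
\end{align}
Reactions that conserve pion number drop out, and no assumption on the shape of the pion distribution is needed.

To leading order, the right-hand side is evaluated on the equilibrium flow. There $j$ and $T^{0z}$ are constant, and hence so is $\gamma T$~\cite{AGT}. It follows that $d\ln(\gamma v)=-d\ln T/v^2$ and $d\ln T/du=-\partial_us/(T\partial_Ts-s/v^2)$, so
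\begin{align}
\label{eq:B}
\partial_z(n\gamma v)=\gamma v\,(1-B)\,\partial_un\,\partial_zu,\qquad
B=\frac{T\partial_Tn-n/v^2}{T\partial_Ts-s/v^2}\;\frac{\partial_us}{\partial_un}.
\end{align}
The term $B$ is the back-reaction on the fluid. For Boltzmann pions with a common $x=m/T$, one has $\partial_us/\partial_un=xK_2(x)/K_1(x)$. For $v\to1$ this gives $B=n\,(x^2+2xK_2/K_1)/(T\partial_Ts-s)$, whose value at the center of the wall is listed in Table~\ref{tab}. We find $B<0.2$ both for $\gamma\gtrsim3$ and for slow walls, and we set $B=0.2$. The margin covers the drop of $T$ inside the wall, which is at most about $4\%$. Near the speed of sound the flow is more complicated, and there we use only $P\geq0$.

It remains to compute $\partial_un$ and ${\cal R}$. For each pion species, define
\begin{align}
\phi_{0,+}=\int\frac{d^3p}{(2\pi)^3}\frac{e^{-E/T}}{E}=\frac{m_{0,+}T}{2\pi^2}K_1(m_{0,+}/T).
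\end{align}
Then $\partial_un=-m_\pi^2(\phi_0+2\phi_+)/(2T)$. Two processes dominate ${\cal R}$.

The first is $\pi^0\leftrightarrow\gamma\gamma$, with $N^2=1$. The anomalous coupling does not depend on $\theta$, so the width is $\Gamma_\pi u^{3/2}$ with $\Gamma_\pi=7.8$~eV. The rate per volume is $\Gamma_\pi m_\pi u^2\phi_0$, times a Bose factor $\simeq\coth(m_0/4T)$.

The second is the annihilation of $\pi^+\pi^-$ into $\gamma\gamma$ and $e^+e^-$, with $N^2=4$. The Born cross sections (see~\cite{BKT} for $\gamma\gamma\to\pi^+\pi^-$) and detailed balance give
\begin{align}
E_1E_2\,\sigma_{\rm ann}v_{\rm rel}=2\pi\alpha^2h,\qquad h=2-\beta^2-\frac{1-\beta^4}{\beta}\,{\rm artanh}\,\beta+\frac{\beta^2}{3},
\end{align}
where $\beta$ is the pion velocity in the center-of-mass frame. For thermal velocities, $\beta^2\lesssim0.5$, the function $h$ lies between $0.7$ and $1$. This remains true when $\mu^+\mu^-$ and the pion form factor are included. We take $h=1$, so that the rate per volume is $2\pi\alpha^2\phi_+^2$. Adding the two processes,
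\begin{align}
\label{eq:R}
{\cal R}=8\pi\alpha^2\phi_+^2\,(1+Q),\qquad Q=\frac{\Gamma_\pi m_\pi u^2\phi_0\coth(m_0/4T)}{8\pi\alpha^2\phi_+^2}.
\end{align}

The strong process $4\pi\leftrightarrow2\pi$ has a rate per volume of order $n_+^4/f_\pi^8$~\cite{LM}, where $n_+$ is the density of one species. Inside the wall, its ratio to the annihilation rate is of order $0.003$ at $30$~MeV and $0.1$ at $40$~MeV. The anomalous process $\pi\pi\leftrightarrow\pi\gamma$, with coupling $e/(4\pi^2f_\pi^3)$, also approaches the $10\%$ level at $40$~MeV. We therefore restrict ourselves to $T\le40$~MeV. Weak decays, with a width of $3\times10^{-8}$~eV, are negligible.

Combining Eqs.~(\ref{eq:G}), (\ref{eq:Pj}), (\ref{eq:CS}), (\ref{eq:B}) and (\ref{eq:R}), and counting both halves of the wall, we obtain
\begin{align}
\label{eq:drag}
P\geq\frac{\sigma}{\ell}\,\gamma v,\qquad
\frac{\sigma}{\ell}\equiv(1-B)^2\frac{m_\pi^4m_a}{16\pi\alpha^2T}\,I(T),\qquad
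I(T)=\int_{u_0}^1du\,G\,\frac{(2+\phi_0/\phi_+)^2}{1+Q}.
\end{align}
When annihilation dominates, $Q\ll1$, the Boltzmann factors cancel: rarer pions are also slower to equilibrate. The drag is then independent of their density and is enhanced by $1/\alpha^2$. It becomes Boltzmann suppressed only when the decay takes over, below about $20$~MeV. In Hubble units, the stopping length is
\begin{align}
\label{eq:lH}
\ell H\simeq3.9\times10^{-4}\,\frac{f_9^2}{I(T)}\left(\frac{T}{20~{\rm MeV}}\right)^3\left(\frac{g_*}{10}\right)^{1/2}.
\end{align}

The integral can be done by hand. We put $u=u_0+(1-u_0)\tau^2$ and use the trapezoidal rule with step $0.2$ in $\tau$. The nodes are $u=0.377$, $0.455$, $0.585$, $0.766$, with weights $G\,du=0.021$, $0.066$, $0.098$, $0.086$. At $20$~MeV, for example, the last factor in $I$ is $8.7$, $7.0$, $4.3$, $1.9$, which gives $I=1.23$. The other values are in Table~\ref{tab}.

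The expansion around equilibrium requires $A_i\sim|\partial_z(n\gamma v)|/{\cal R}\lesssim1$. Eq.~(\ref{eq:drag}) therefore applies for
\begin{align}
\label{eq:gs}
\gamma\lesssim\gamma_s\equiv\min_u\frac{\cal R}{m_aG\,|\partial_un|},
\end{align}
which we evaluate on the same nodes. For $\gamma>\gamma_s$ we again use only $P\geq0$. Charge exchange, $\pi^+\pi^-\leftrightarrow\pi^0\pi^0$, is about $10^2$ times faster than annihilation and imposes no further condition for $T\geq15$~MeV. At $10$~MeV it is comparable to the decay, and we halve $\gamma_s$ to allow for this.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
\hline\hline
$T$ [MeV] & 10 & 15 & 20 & 30 & 40\\
\hline
$g_*$ & 10.8 & 10.9 & 11.3 & 12.6 & 13.8\\
$B$ at the center, $v\to1$ & 0.02 & 0.10 & 0.15 & 0.18 & 0.18\\
$I$ & ~0.0084~ & ~0.31~ & ~1.23~ & ~2.36~ & ~2.54~\\
$10^4\,\ell H/f_9^2$ & 60 & 5.5 & 3.4 & 6.3 & 14\\
$\gamma_s/f_9$ & 15 & 60 & 170 & 1400 & 7000\\
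\hline
$f_9$ for dark matter from Eq.~(\ref{eq:old}) & 1.0 & 1.6 & 2.1 & 3.4 & 4.7\\
$\epsilon$ at that $f_9$ & 0.2 & 0.04 & 0.013 & 0.02 & 0.1\\
Smallest $f_9$ for dark matter from Eq.~(\ref{eq:main})~ & 3.6 & 10 & 13 & 12 & 10\\
$\ell H$ at that $f_9$ & 0.08 & 0.05 & 0.06 & 0.09 & 0.15\\
\hline\hline
\end{tabular}
\caption{The drag on a wall at temperature $T$ (upper part), and its effect on the axion abundance for $\Tin=T$ (lower part).}
\label{tab}
\end{table}

\section{Axions from dragged domain walls}
\label{sec:axion}

In this section, we follow the collapse for $\ell H\ll1$. Away from its edge, a wall with curvature $\kappa\sim H$ feels a force $\sigma\kappa$ per area and moves with $v\lesssim\kappa\ell$. It is thus frozen into the plasma, and it can disappear only from its edge. If the released energy were stored in the string at the edge, the drag would not act on it. We first show that on a curved wall this does not happen.

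\subsection{The edge of a wall}

The structure that we will find is much smaller than $1/H$. To leading order, we may then neglect the expansion of the universe and the variation along the edge. Let $X(\xi,t)$ be the cross section of the wall, a curve in the complex plane, parametrized so that $\dot X$ is perpendicular to $X'$. An element carries the energy $\sigma e\,d\xi$ per length of edge, with $e=\gamma|X'|$. The balance of energy and momentum reads~\cite{Vilenkin}
\begin{align}
\label{eq:eom}
\dot e=-\nu v^2e,\qquad\partial_t(e\dot X)-(X'/e)'=-\nu e\dot X,\qquad\nu\equiv\frac{P}{\sigma\gamma v}.
\end{align}
The rate $\nu$ may depend on $v$. We neglect the string tension and check this below. The boundary condition at the edge is then $X'/e=0$.

The vectors $\dot X\pm X'/e$ have unit length. We write them as $\exp[i(\psi\pm\chi)]$, so that $v=\cos\chi$ and $1/\gamma=\sin\chi$. As a coordinate we use $w=\int_0^\xi e\,d\xi$, the energy between the edge and a given point in units of $\sigma$. The power dissipated in the same interval is $\sigma D$, where
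\begin{align}
\label{eq:D}
\partial_wD=\nu\cos^2\chi .
\end{align}
Since $\partial_t|_\xi=\partial_t|_w-D\partial_w$, Eq.~(\ref{eq:eom}) becomes
\begin{align}
\label{eq:char}
\left[\partial_t-(D\pm1)\partial_w\right](\psi\pm\chi)=\pm\nu\sin\chi\cos\chi ,
\end{align}
with $\chi=D=0$ at $w=0$.

We look for a pattern that turns at a constant rate, $\psi=\Omega t+\bar\psi(w)$ and $\chi=\chi(w)$, with $\Omega>0$. Eq.~(\ref{eq:char}) gives
\begin{align}
\label{eq:ode}
\partial_w\chi=\frac{\Omega+\nu D\sin\chi\cos\chi}{1-D^2},\qquad
\partial_w(\bar\psi+\chi)=\frac{\Omega-\nu\sin\chi\cos\chi}{1+D}.
\end{align}
From the first of these and Eq.~(\ref{eq:D}), we obtain an identity from which the drag has dropped out,
\begin{align}
\label{eq:c}
\partial_wc=\frac{\Omega\cos\chi}{\sqrt{1-D^2}},\qquad c\equiv\sin\chi\,\sqrt{1-D^2}.
\end{align}

Consider first $\nu=1/\ell$ and $\Omega\ell\ll1$. Near the edge $\chi\ll1$, so $D=w/\ell$, and Eq.~(\ref{eq:c}) integrates to
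\begin{align}
\label{eq:sol}
\frac1\gamma=\Omega\ell\,\frac{\arcsin(w/\ell)}{\sqrt{1-w^2/\ell^2}}.
\end{align}
As $w\to\ell$, $c$ approaches $\pi\Omega\ell/2$. The angle $\chi$ then rises rapidly to $\pi/2$, where the wall is at rest and $D=\sqrt{1-c^2}\simeq1$. By the second of Eqs.~(\ref{eq:ode}), $\bar\psi+\chi$ changes only by $O(\Omega\ell)$ across the whole layer. At $\chi=\pi/2$ the tangent of the wall is $\exp[i(\psi+\chi)]$, so it points along the velocity of the edge. The layer thus joins smoothly onto a wall at rest that lies ahead of it. The tangent of that wall turns at the rate $\Omega$ while the layer advances at unit speed. Hence $\Omega=\kappa$, the curvature of the wall in the direction of advance.

The wall therefore ends in a narrow rim that is bent through a right angle. The rim has a height $\int dw/\gamma=\pi^2\kappa\ell^2/8$, and it moves face-on through the plasma with $\gamma\sim1/(\kappa\ell)$. Its energy per length is $\sigma\ell$. Because $D\simeq1$, it dissipates energy as fast as it collects it from the wall.

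This conclusion does not need an exactly linear drag. For any $\nu\geq0$, Eq.~(\ref{eq:c}) gives $1/\gamma\geq c\geq\kappa w$ in the relativistic part of the rim. Thus $\gamma<\gamma_s$ once $w>1/(\kappa\gamma_s)$, and from there on Eq.~(\ref{eq:drag}) gives $\partial_wD\geq1/\ell$. The relativistic part must end before $D=1$, since $c/\sqrt{1-D^2}\leq1$. For the remaining part, with $\gamma\lesssim3$, Eq.~(\ref{eq:ode}) gives $\partial_w\chi\geq\kappa\sin^2\chi/c^2$. Its energy is at most $3\sigma c^2/\kappa$, which is of higher order. The energy per length of the rim is therefore at most $\sigma w_*$, with
\begin{align}
\label{eq:w}
w_*=\ell+\frac{1}{\kappa\gamma_s}.
\end{align}
The second term is known only up to a factor of order one, because Eq.~(\ref{eq:gs}) is not a sharp threshold.

The profile in Eq.~(\ref{eq:sol}) has no growing modes. For small angles we can write $\psi=\partial_tZ|_\xi$ and $\chi=\partial_wZ$, where $Z$ is the displacement transverse to the motion. With $y=w/\ell$, Eq.~(\ref{eq:char}) reduces to
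\begin{align}
(\ell\partial_t-y\partial_y)^2Z=\partial_y^2Z,\qquad\partial_yZ|_{y=0}=0 .
\end{align}
Its modes are $Z=\exp(\lambda t/\ell)F(y)$ with $F={}_2F_1(-\lambda/2,-\lambda/2;1/2;y^2)$. The combination $\psi+\chi$ is carried into the rim from the undisturbed wall, so its perturbation must vanish at $y=1$. For ${\rm Re}\,\lambda>-1/2$, this perturbation is proportional to
\begin{align}
\lim_{y\to1}\left[\lambda F+(1-y)\partial_yF\right]=\frac{\sqrt\pi\,\lambda\,\Gamma(\lambda+\frac12)}{\Gamma(\frac{\lambda+1}{2})^2}.
\end{align}
This vanishes only at $\lambda=0$, which is a rigid shift. All other modes decay at least as fast as $\exp(-t/2\ell)$.

We now check the approximations. A string of tension $\mu\simeq\pi f_a^2\ln(f_a/m_a)$ at the edge has the proper acceleration $\sigma/\mu\simeq m_a/20$. On a path of curvature $\kappa$, this must equal $\gamma_e^2\kappa$. Its Lorentz factor is thus $\gamma_e=\sqrt{\sigma/\mu\kappa}$, which exceeds $5\times10^3$ for the parameters of Table~\ref{tab}. Its energy per length is $\mu\gamma_e=\sigma/(\kappa\gamma_e)$. This is just the energy of the part of Eq.~(\ref{eq:sol}) with $\gamma>\gamma_e$, which the string replaces, and it is at most about one percent of $\sigma w_*$. The height of the rim exceeds $10^4/m_a$, so the rim is a thin wall to which Sec.~\ref{sec:drag} applies.

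\subsection{Axion abundance}

The edge advances over the frozen wall at unit speed, perpendicular to itself. Each of its points therefore follows a geodesic of the wall that is normal to the initial edge. The geodesic ends at a distance $r_c$, where it meets another part of the edge. Let $J(r)\,dl$ be the length, at distance $r$, of an element of the edge with initial length $dl$. The energy $\sigma{\cal E}\,dl$ of this element obeys $d{\cal E}/dr=J-{\cal E}/\ell$. The energy that is left when the rims meet is then
\begin{align}
\label{eq:Eres}
E_{\rm left}=\sigma\oint dl\int_0^{r_c}dr\,J(r)\,\exp\left(-\frac{r_c-r}{\ell}\right)\leq\sigma\ell\oint dl\,\max_rJ .
\end{align}

We bound $J$ for a wall of any shape by a standard comparison argument~\cite{HK}. It satisfies the Jacobi equation $\partial_r^2J=-K_GJ$ with $J(0)=1$, where $K_G$ is the Gaussian curvature. Choose $k\geq0$ such that $K_G\geq-k^2$ on the wall and $\partial_rJ(0)\leq k$ on the edge. The second condition limits how concave the edge is. Then $q=\partial_rJ/J$ obeys $\partial_rq\leq k^2-q^2$ with $q(0)\leq k$, so $q\leq k$ for all $r$. This gives $\max J\leq1+k\int_0^{r_c}J\,dr$. The geodesics cover the wall once, so
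\begin{align}
\label{eq:perimeter}
E_{\rm left}\leq\sigma\ell\,(L+kA),
\end{align}
where $L$ is the perimeter and $A$ is the area. This replaces the energy $\sigma A$ that enters Eq.~(\ref{eq:old}). The saturation of the drag is included by $\ell\to w_*$.

We do not need to know what happens when the rims collide. Each geodesic is a shortest path from the edge, so no signal from a collision can travel along the wall ahead of a rim. Fragments are stopped within a distance of order $w_*$ and do not reach other walls. Whatever the fragments do afterwards, they yield at most $E_{\rm left}/m_a$ axions.

Before the collision, the wall is smooth on the scale $1/m_a$ and does not radiate, with two exceptions. First, the string may radiate. These axions have energies of order $\gamma_em_a$ or more in the plasma frame. Even if they carried all the energy, their number would be only about $\sigma A/(\gamma_em_a)$, which is negligible. Second, the rim flips over where $\kappa$ changes sign, and pieces may break off there. Such a piece moves with $\gamma\gtrsim1/(\ell H)$ in nearly one direction, so its invariant mass $M$ is a fraction of order $\ell H$ of its energy $E$. The linear drag cannot increase $M$. Indeed, Eq.~(\ref{eq:eom}) and the Cauchy-Schwarz inequality give
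\begin{align}
\label{eq:M}
\frac{dM^2}{dt}=-\frac2\ell\left(E\int v^2dE-\left|\int\vec v\,dE\right|^2\right)\leq0 .
\end{align}
The piece yields at most $M/m_a$ axions, so this contribution is of higher order than Eq.~(\ref{eq:perimeter}).

For the network of Ref.~\cite{HW}, we have $L/A=2H$ and $k=\kappa=H$ at $\Tin$. The drag does not slow the edges, so it does not shift the time of the collapse. We arrive at
\begin{align}
\label{eq:main}
\frac{\rho_a}{s}\lesssim\epsilon\left(\frac{\rho_a}{s}\right)_0,\qquad\epsilon=3\left(\ell H+\frac1{\gamma_s}\right)_{T=\Tin}.
\end{align}
Where this bound is close to the observed abundance, the first term dominates, and Eq.~(\ref{eq:lH}) gives
\begin{align}
\label{eq:cubic}
\frac{\rho_a}{s}\lesssim\frac{0.23~{\rm eV}}{I(\Tin)}\left(\frac{f_a}{10^{10}~{\rm GeV}}\right)^3\left(\frac{\Tin}{20~{\rm MeV}}\right)^2 .
\end{align}

The results are in the lower part of Table~\ref{tab}. On the line where Eq.~(\ref{eq:old}) gives all of the dark matter, the walls supply at most $1$--$10\%$ of it for $\Tin=15$--$40$~MeV. At $10$~MeV they supply at most about $20\%$, a number that depends on the less accurate $\gamma_s$ term. Misalignment adds only a few percent for $f_a\lesssim10^{10}$~GeV~\cite{RT}. Axion dark matter therefore requires
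\begin{align}
\label{eq:fmin}
f_a\gtrsim10^{10}~{\rm GeV},\qquad m_a\lesssim0.6~{\rm meV}\qquad(15~{\rm MeV}\leq\Tin\leq40~{\rm MeV}).
\end{align}
The linear relation between $f_a$ and $\Tin$ is replaced by a lower limit that is almost flat. At this limit the expansion parameter is $\ell H=0.05$--$0.15$. The limit depends only on the cube root of the drag and of the normalization of the network. An error of a factor of ten in either moves it by a factor of about two.

\section{Mini-halos}
\label{sec:halo}

In this section, we apply the bound to the mini-halos that form from the fluctuations left by the walls. If the axions are non-relativistic, the mini-halo mass is the dark matter mass inside the horizon at the collapse~\cite{HW},
\begin{align}
M_{\rm MH}\simeq6\times10^{-8}M_\odot\left(\frac{100~{\rm MeV}}{\Tin}\right)^3\left(\frac{20}{g_*}\right)^{1/2}.
\end{align}
The drag leaves this relation unchanged, since the rims meet along lines that are a horizon length apart. It changes the value of $\Tin$ that goes with a given $f_a$.

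Take $f_a<4.7\times10^9$~GeV. A collapse above $40$~MeV gives too few axions even according to Eq.~(\ref{eq:old}). A collapse between $15$ and $40$~MeV gives too few by Eq.~(\ref{eq:fmin}). For $f_a\lesssim3.6\times10^9$~GeV, Table~\ref{tab} extends the second range down to $10$~MeV. If the axion is all of the dark matter, we therefore find
\begin{align}
M_{\rm MH}\gtrsim\begin{cases}2\times10^{-5}M_\odot,&f_a\lesssim4.7\times10^9~{\rm GeV},\\ 8\times10^{-5}M_\odot,&f_a\lesssim3.6\times10^9~{\rm GeV}.\end{cases}
\end{align}
For example, at $f_a=3\times10^9$~GeV, Eq.~(\ref{eq:old}) gives $\Tin\simeq27$~MeV and $M_{\rm MH}\simeq4\times10^{-6}M_\odot$. With the drag, the mini-halos are at least twenty times heavier.

\section{Discussion}

We have shown that pions exert a large drag on QCD axion walls at $T\simeq10$--$40$~MeV, and that a wall bounded by strings loses most of its energy through a relativistic rim at its edge. The axion yield is then bounded by a perimeter law, and the bound on the abundance scales as $f_a^3$.

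The result has the following limits. It is an upper bound at leading order in $\ell H$, and we have not computed how far below it the true abundance lies. It relies on the walls being curved, as Eq.~(\ref{eq:w}) shows. We checked the stability of the relativistic part of the rim only against perturbations that are uniform along the edge. If other perturbations made it shed pieces continuously, the invariant-mass estimate around Eq.~(\ref{eq:M}) suggests a yield of the same order as Eq.~(\ref{eq:main}), but with a coefficient that we have not determined.

The numbers in Table~\ref{tab} also assume a single collapse temperature, as Eq.~(\ref{eq:old}) does. For a broad distribution of sizes, Eq.~(\ref{eq:perimeter}) applies to the walls that disappear between $10$ and $40$~MeV. The abundance may then be dominated by the other walls, such as large or closed ones that survive below $10$~MeV. For such late collapses, which are the ones relevant for $f_a\lesssim10^9$~GeV, we do not improve on Eq.~(\ref{eq:old}).

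We close by comparing with related effects.
\begin{itemize}
\item
Friction from reflection was studied in Ref.~\cite{HS}, and friction from the axion-photon coupling in Ref.~\cite{Hassan}. The latter is suppressed by at least two powers of $m_a$ and by $\alpha^2$, whereas Eq.~(\ref{eq:drag}) is proportional to $m_a/\alpha^2$. Ref.~\cite{Blasi} computed the reflection of pions from walls with $m_a\gg m_\pi$, which is the opposite limit to ours. Ref.~\cite{Hook} studied friction on the strings.
\item
The axions from wall decay may be relativistic~\cite{CHS,Dine}, which would lower their number for a given energy. How large this effect is for realistic hierarchies is uncertain. Our bound assigns only the energy $m_a$ to each axion from the collision of the rims, so a harder spectrum would strengthen Eq.~(\ref{eq:fmin}).
\item
The drag in Eq.~(\ref{eq:drag}) does not depend on the origin of the wall. It also acts on networks with domain wall number larger than one, and on closed walls. Estimates of axion, gravitational wave and black hole production from such walls should include it if they are present at $10$--$40$~MeV and $f_a\lesssim10^{10}$~GeV.
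\end{itemize}

\end{document}
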